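\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\title{Ore's Conjecture: the Second Term and Graphs with at most $3k-2$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the least number of edges that a $k$-critical graph on $n$ vertices can have.
A conjecture of Ore from 1967 predicts its exact value $F^*(k,n)$.
Kostochka and Yancey proved a lower bound $F(k,n)$ that equals $F^*(k,n)$ when $k=4$ or
$n\equiv 1 \pmod{k-1}$. In general the two differ by a periodic second term, which can be as large as about $k^2/8$.
We prove that this term is asymptotically correct as $k\to\infty$, uniformly in $n$. In particular,
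$f_k(n)=F^*(k,n)-O(k^{5/3}\ln^2k)$ for all $n$. We also prove that $f_k(n)=F^*(k,n)$ for every $k\geq 4$
and $n\leq 3k-2$, which was known for $n\leq 2k$.
\end{abstract}

\section{Introduction}

All colorings in this paper are proper vertex colorings. A graph is $k$-{\em critical} if it needs $k$ colors,
while $k-1$ colors suffice for each of its proper subgraphs. Such a graph is $(k-1)$-edge-connected.
For $k\geq 4$, there are $k$-critical graphs on $n$ vertices exactly when $n\geq k$ and $n\neq k+1$.
We consider only these $n$, and write $f_k(n)$ for the least number of edges in such a graph.

The problem of finding $f_k(n)$ goes back to Dirac~\cite{D}. Gallai solved it for $n\leq 2k-1$, and
Kostochka and Stiebitz solved it for $n=2k$. To state their results, let $p\in\{1,\ldots,k-1\}$ satisfy
$p\equiv n-1\pmod{k-1}$, and put
$$F^*(k,n):=\frac{(k+1)(k-2)n-k(k-3)}{2(k-1)}+(k-1-p)\left(\frac p2-\frac1{k-1}\right).$$

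\begin{theorem}[\cite{G,KS}]\label{old}
If $k\geq 4$ and $n\leq 2k$, then $f_k(n)=F^*(k,n)$.
\end{theorem}

The construction of Haj\'os gives
\begin{equation}\label{hajos}
f_k(n+k-1)\leq f_k(n)+\frac{(k+1)(k-2)}2,
\end{equation}
and $F^*$ satisfies this recurrence with equality. Hence $f_k(n)\leq F^*(k,n)$ for all $n$.
Ore~\cite{O} conjectured that (\ref{hajos}) is always an equality, that is, that $f_k(n)=F^*(k,n)$.
Kostochka and Yancey proved that the first term of $F^*(k,n)$ is a lower bound.

\begin{theorem}[\cite{KY}]\label{ky}
If $k\geq 4$, then $f_k(n)\geq F(k,n):=\left\lceil\frac{(k+1)(k-2)n-k(k-3)}{2(k-1)}\right\rceil$.
\end{theorem}

This settles the conjecture for $n\equiv1\pmod{k-1}$ and for $k=4$. Their note~\cite{KY2} contains a short proof of
the case $k=4$. In~\cite{KY3} they described the extremal graphs and gained up to one more edge for all other graphs,
which settles $k=5$ and some residue classes for $k\in\{6,7\}$. However, the second term of $F^*(k,n)$ is
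about $p(k-1-p)/2$, so for most $n$ a gap of order $k^2$ remained.
Our main result recovers almost all of this term.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $k\geq 4$, $b=Ck^{5/6}\ln k$ and $m=\min\{p,k-1-p\}$. Then
$$F^*(k,n)-b\min\{m,b\}\leq f_k(n)\leq F^*(k,n).$$
In particular, uniformly in $n$, we have $f_k(n)=F^*(k,n)-O(k^{5/3}\ln^2k)$ and
$$f_k(n)-F(k,n)=\left(1-O(k^{-1/6}\ln k)\right)\left(F^*(k,n)-F(k,n)\right).$$
\end{theorem}

Along each residue class modulo $k-1$, the integer $F^*(k,n)-f_k(n)$ never decreases, and it increases whenever (\ref{hajos}) is strict.
So (\ref{hajos}) is strict for only $O(k^{8/3}\ln^2k)$ values of $n$; the bound in~\cite{KY} is $k^3/12$.
Our second result is exact and applies to every $k$.

\begin{theorem}\label{exact}
If $k\geq 4$ and $n\leq 3k-2$, then $f_k(n)=F^*(k,n)$.
\end{theorem}

For example, $f_6(13)=37$ and $f_6(14)=40$, where the lower bounds from~\cite{KY3} are $36$ and $39$.
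We do not prove Ore's Conjecture in full: for $n\geq 3k-1$ our bound has an error term.

The new ingredient in both proofs is an induction on the number of colors, in which we delete a suitable independent set.
Used alone, it gives the following bound, which is of interest when $n$ is well below $k^2$.

\begin{theorem}\label{few}
If $k\geq 4$, then $f_k(n)\geq F^*(k,n)-35\,n\ln^2n$.
\end{theorem}

In Section 2 we prove Theorem~\ref{few}. In Section 3 we use the potential method of~\cite{KY,KY2} and a theorem of
Kelly and Postle~\cite{KP} to show that a smallest counterexample to Theorem~\ref{main} has so few vertices that
Theorem~\ref{few} applies. In Section 4 we prove Theorem~\ref{exact}.

For vertex sets $A$ and $B$, we let $e(A)$ be the number of edges inside $A$, $e(A,B)$ the number of edges between $A$ and $B$,
and $\bar e(A)$ the number of edges with at least one end in $A$.
For a list assignment $L$, a graph $H$ is $L$-{\em minimal} if it is not $L$-colorable but all its proper induced subgraphs are.
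In such a graph $d(v)\geq |L(v)|$ for every $v$. We write
$$q=k-1,\qquad \beta=\frac{q+1}2-\frac1q,\qquad c(t)=\frac{\|t\|(q-\|t\|)}2,$$
where $\|t\|$ is the distance from $t$ to the nearest multiple of $q$. Then $m=\|n-1\|$,
$$F(k,n)=\lceil\beta(n-1)+1\rceil\qquad\mbox{and}\qquad F^*(k,n)\leq\beta(n-1)+1+c(n-1).$$

\section{Proof of Theorem~\ref{few}}

Fix $n\geq 4$ and let $\lambda=3(1+\ln n)$. In the two claims below, $H$ is a graph with at most $n$ vertices and $q$ is any positive integer.
The first claim finds an independent set that is heavy, but meets each neighborhood in few vertices.

\begin{claim}\label{spread}
Let $U\subseteq V(H)$, and let $y(u)\geq\max\{d(u),q\}+1$ for each $u\in U$. Then $U$ contains an independent set $I$ such that
$\sum_{u\in I}y(u)\geq|U|$ and $|N(v)\cap I|\leq\lambda(1+d(v)/q)$ for every $v\in V(H)$.
\end{claim}
{\bf Proof.}
We pick vertices $u_1,u_2,\ldots$ as follows. Let $z_i=|U|-\sum_{l<i}y(u_l)$. If $z_i\leq0$, we stop.
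Otherwise at least $z_i$ vertices of $U$ are neither equal nor adjacent to any of $u_1,\ldots,u_{i-1}$, and we pick $u_i$ among all such vertices uniformly at random.
The resulting set $I=\{u_1,\ldots,u_j\}$ is independent, and $\sum_{u\in I}y(u)\geq|U|$.

Fix $v$. Let $X=|N(v)\cap I|$, and let $p_i$ be the probability that $u_i\in N(v)$, given the earlier choices.
Then $p_i\leq\min\{1,d(v)/z_i\}$. Since $z_{j-l}>lq$ for $0\leq l<j$, in every outcome
$$\sum_ip_i\leq1+\frac{d(v)}q\sum_{l=1}^{j-1}\frac1l\leq\mu,\qquad\mbox{where }\mu=(1+\ln n)\left(1+\frac{d(v)}q\right).$$
Since $(1+p_i)\exp(-p_i)\leq1$, the expectation of $2^X\exp(-\sum_ip_i)$ is at most $1$. So the expectation of $2^X$ is at most $\exp(\mu)$, and
$\Pr(X>3\mu)\leq\exp(\mu)8^{-\mu}<\exp(-\mu)<1/n$. The union bound over $v$ finishes the proof.\qed

Let $T_q(t)$ be the maximum of $\sum_i\binom{t_i+1}2$ over all partitions of $t$ into parts $t_i\leq q$.
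This function is superadditive in $t$ and nondecreasing in $q$. By convexity, the maximum is attained when at most one part is less than $q$.
Thus $T_q(t)=(q+1)t/2-c(t)$. Also,
\begin{equation}\label{T}
T_q(a+j)\geq T_{q-1}(a)+\min\{a,jq\}\qquad\mbox{for } q\geq2.
\end{equation}
Indeed, take an optimal partition for $T_{q-1}(a)$ with at most one part less than $q-1$. If it has at least $j$ parts equal to $q-1$, then increasing $j$ of them by $1$ gains $jq$.
Otherwise it has at most $j$ parts, and increasing all of them by $1$ gains at least $a$.

Let $\Phi_q(t)=T_q(t)+3\lambda t\log_2(2t)$, with $\Phi_q(0)=0$. Then
\begin{equation}\label{Phi}
\Phi_q(s+t)\geq\Phi_q(s)+\Phi_q(t)+3\lambda\min\{s,t\}.
\end{equation}

\begin{claim}\label{lists}
Suppose that $H$ is $L$-minimal and all lists are subsets of $\{1,\ldots,q\}$. Then for every $S\subseteq V(H)$,
$$w(S):=\sum_{v\in S}|L(v)|-\bar e(S)\leq\Phi_q(|S|).$$
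\end{claim}
{\bf Proof.}
We use induction on $t=|S|$, for all $q$, $H$ and $L$ simultaneously. The case $t=0$ is trivial.
Color $H-S$ from $L$, and let $L'$ be the lists of colors that remain available on $S$. Choose $S_1\subseteq S$ so that $H[S_1]$ is $L'$-minimal. Then
$$w(S)\leq\Big(\sum_{v\in S_1}|L'(v)|-e(S_1)\Big)+w(S-S_1).$$
If $S_1\neq S$, then we are done by induction and (\ref{Phi}). Otherwise we may replace $(H,L)$ with $(H[S],L')$. So assume $S=V(H)$.

Since $d(v)\geq|L(v)|$ for all $v$, we have $w(S)\leq\frac12\sum_v|L(v)|\leq qt/2$. Hence we may assume that $q>6\lambda$ and, after renaming colors, that
$U=\{v:q\in L(v)\}$ is nonempty. Apply Claim~\ref{spread} with $y(u)=d(u)-|L(u)|+q+1$ to get a set $I$ of size $j\geq1$.
All of $I$ can receive color $q$, so $H-I$ is not colorable from the lists $L''(v)=L(v)-\{q\}$.
Choose $R\subseteq S-I$ so that $H[R]$ is $L''$-minimal. Let $a=|R|$ and $Q=S-I-R$. By induction,
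\begin{equation}\label{Rpart}
\sum_{v\in R}|L(v)|-e(R)\leq\Phi_{q-1}(a)+|R\cap U|.
\end{equation}

CASE 1: $a\leq|Q|$. Applying the induction hypothesis to $S-R$, and then (\ref{Phi}), we get
$w(S)\leq\Phi_{q-1}(a)+a+\Phi_q(t-a)\leq\Phi_q(t)$.

CASE 2: $a>|Q|$. Let $\sigma=\sum_{u\in I}(d(u)-|L(u)|)\geq0$. By the choice of $I$, we have $\sigma+j(q+1)\geq|U|\geq|R\cap U|+j$.
Therefore $|R\cap U|-\sigma\leq\min\{a,jq\}$. Since $\sum_{u\in I}|L(u)|-e(I,R)=e(I,Q)-\sigma$, inequalities (\ref{Rpart}) and (\ref{T}) give
$$w(S)\leq\Phi_{q-1}(a)+\min\{a,jq\}+e(I,Q)+w(Q)\leq\Phi_q(a+j)+e(I,Q)+w(Q).$$
Next, $\sum_{v\in Q}d(v)\leq2\bar e(Q)\leq2q|Q|-2w(Q)$. So by the choice of $I$ and by induction,
$$e(I,Q)+w(Q)\leq3\lambda|Q|+(1-2\lambda/q)\,w(Q)\leq3\lambda|Q|+\Phi_q(|Q|).$$
Now (\ref{Phi}) yields $w(S)\leq\Phi_q(t)$.\qed

Let $G$ be a $k$-critical graph on $n$ vertices and $q=k-1$. Claim~\ref{lists} with all lists equal to $\{1,\ldots,q\}$ gives
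$$|E(G)|\geq\frac{(q-1)n}2+c(n)-9n(1+\ln n)\log_2(2n).$$
We have $c(n)\geq c(n-1)-n/2$ and $\beta(n-1)+1\leq(q+1)n/2$. Moreover, $\frac32+9(1+\ln n)\log_2(2n)\leq35\ln^2n$ for $n\geq4$. Hence
\begin{equation}\label{weak}
|E(G)|\geq\beta(n-1)+1+c(n-1)-35\,n\ln^2n,
\end{equation}
which proves Theorem~\ref{few}.\qed

\section{Proof of Theorem~\ref{main}}

We need the main technical theorem of Kelly and Postle, in the case when all lists equal $\{1,\ldots,q\}$.
Here $\omega(v)$ is the size of a largest clique containing $v$.

\begin{theorem}[\cite{KP}, Theorem 2.1]\label{kp}
There is $\varepsilon>0$ such that for all sufficiently large $q$, every $(q+1)$-critical graph $G$ satisfies
$$\sum_{v\in V(G)}\left(d(v)+1-q+\varepsilon\log^{10}q\right)>2\varepsilon\sum_{v\in V(G)}\left(d(v)+1-\omega(v)\right).$$
\end{theorem}

In this section $b=C_0q^{5/6}\ln q$, where $C_0\geq1$ is an absolute constant chosen at the end, and $q$ is sufficiently large in terms of $C_0$.
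This is enough, since for bounded $k$ and large $C$, Theorem~\ref{main} follows from Theorem~\ref{ky}.
The constants $C_1,C_2,C_3$ below do not depend on $C_0$.

We first replace $c(t)$ with a slightly smaller function that is subadditive with room to spare.
For $0\leq x\leq q/2$, let $g(x)=\int_0^x(q/2-\max\{y,b\})\,dy$. This function is concave and nondecreasing. For an integer $t$, let
$$\psi(t)=\begin{cases}0&\mbox{if }\|t\|=0,\\ g(\|t\|)+b/4&\mbox{otherwise,}\end{cases}\qquad\qquad D(t)=\frac{\max\{\|t\|,b\}}5.$$
Since $c(t)-g(\|t\|)=\int_0^{\min\{\|t\|,b\}}(b-y)\,dy$, we have
\begin{equation}\label{gap}
\tfrac14\,b\min\{\|t\|,b\}\leq c(t)-\psi(t)\leq b\min\{\|t\|,b\}.
\end{equation}

\begin{claim}\label{sub}
Let $s,t,y$ be integers with $1\leq y\leq q-1$.\\
(i) $\psi(s)+\psi(t)\geq\psi(s+t)$. If $\|s\|,\|t\|\geq1$, then $\psi(s)+\psi(t)\geq\psi(s+t)+D(s+t)$.\\
(ii) $\psi(s)+\psi(t+y)+c(y)-1\geq\psi(s+t)+D(s+t)$.
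\end{claim}
{\bf Proof.}
Let $l=\|s+t\|$. In (i) we may assume $\|s\|,\|t\|\geq1$. If $l=0$, then the left side is at least $b/2$, and we are done. Let $l\geq1$.
Since $\|s\|+\|t\|\geq l$ and $g$ is concave and nondecreasing, $g(\|s\|)+g(\|t\|)\geq g(1)+g(l-1)$. Hence
$$\psi(s)+\psi(t)-\psi(s+t)\geq\frac b4+g(1)-\big(g(l)-g(l-1)\big)\geq\max\{l-1,b\}-\frac{3b}4\geq D(s+t).$$
By (i), the left side of (ii) is at least $\psi(s+t+y)+c(y)-1$. By (\ref{gap}), $c(y)-1\geq\psi(-y)$. So if $\|s+t+y\|\geq1$, then (ii) follows from (i).
Otherwise $l=\|y\|\geq1$, and (\ref{gap}) gives $c(y)-1-\psi(s+t)\geq\frac14b\min\{l,b\}-1\geq D(s+t)$, because $b^2\geq q$ and $q$ is large.\qed

\begin{defn}
The {\em potential} of a nonempty vertex set $R$ is $\rho(R)=\beta(|R|-1)+\psi(|R|-1)-e(R)$.
\end{defn}

By (\ref{gap}), it suffices to show that $\rho(V(G))\leq-1$ for every $k$-critical graph $G$. This holds for $K_k$.
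Let $G$ be a counterexample with the fewest vertices, and let $V=V(G)$, $n=|V|$, $m=\|n-1\|$ and $D=D(n-1)$. Note that $D\leq q/10$. By the choice of $G$,
\begin{equation}\label{ind}
\mbox{if $|V(H)|<n$ and $\rho_H(R)>-1$ whenever $|R|\geq2$, then $H$ is $q$-colorable.}
\end{equation}

The next construction is from~\cite{KY,KY2}. The way of adding edges in Claim~\ref{slack} is from~\cite{KY}.

\begin{defn}\label{Y}
Let $R\subsetneq V(G)$, and let $\phi$ be a $q$-coloring of $G[R]$. The graph $Y(G,R,\phi)$ consists of $G-R$ and a new clique $X=\{x_1,\ldots,x_q\}$,
where $x_i$ is joined to those vertices of $G-R$ that have a neighbor of color $i$ in $R$.
\end{defn}

A $q$-coloring of $Y(G,R,\phi)$ would combine with $\phi$ into a $q$-coloring of $G$. So $Y(G,R,\phi)$ has a $k$-critical subgraph $W$.
Since $G$ is $k$-critical, $W$ has vertices both in $X$ and outside $X$. If $|R|\geq q+1$, then $W$ has fewer vertices than $G$.

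\begin{claim}\label{slack}
If $R\subsetneq V$ and $|R|\geq2$, then $\rho(R)\geq D$.
\end{claim}
{\bf Proof.}
Choose such a set $R$ with the smallest potential $\mu$, and suppose $\mu<D$. For $1\leq y\leq q-1$,
\begin{equation}\label{cl}
\beta y-\binom{y+1}2=c(y)-\frac yq\geq c(y)-1>D.
\end{equation}
Hence $|R|\geq q+1$. Let $i=\max\{0,\lceil\mu\rceil\}$. Call the edges between $R$ and $V-R$ {\em border edges}, and their ends in $R$ {\em border vertices}.
The number $B$ of border edges is at least $q\geq2i$. We choose a set $E_0$ of at most $i$ pairs in $R$ such that in every coloring of $G[R]+E_0$,
\begin{equation}\label{star}
\mbox{a color class with two or more border vertices misses at least $i$ border edges.}
\end{equation}
If some vertex of $R$ is on more than $B-i$ border edges, then we join it to all other border vertices.
Otherwise there are $i$ disjoint pairs of border edges such that the two edges in each pair have distinct ends in $R$, and we join these ends.
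In both cases (\ref{star}) holds.

The graph $G[R]+E_0$ has a $q$-coloring $\phi$. For $i=0$ this follows from criticality, and for $i>0$ from (\ref{ind}), since $\mu-i>-1$.
Let $W$ be a $k$-critical subgraph of $Y(G,R,\phi)$. Put $S=V(W)-X$, $t=|S|$, $y=|V(W)\cap X|-1$ and $s=|R|-1$.
Let $u$ be the number of edges from $S$ to vertices $v\in R$ with $x_{\phi(v)}\notin V(W)$. Then
$e(R\cup S)\geq e(R)+|E(W)|-\binom{y+1}2+u$. By the minimality of $G$, $|E(W)|\geq\beta(t+y)+\psi(t+y)+1$. Thus
$$\rho(R\cup S)\leq\mu-1-u-\Big[\psi(s)+\psi(t+y)+\beta y-\binom{y+1}2-\psi(s+t)\Big].$$
By Claim~\ref{sub} and (\ref{cl}), the bracket is nonnegative, and it is at least $D(s+t)$ when $y\geq1$.
So $R\cup S=V$ by the choice of $R$, and $D(s+t)=D$. If $y\geq1$, then $\rho(V)\leq\mu-1-D<-1$, a contradiction.

Hence we may assume that $V(W)\cap X=\{x_1\}$. At least two border vertices have color $1$, since otherwise $W$ is isomorphic to a proper subgraph of $G$.
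By (\ref{star}), $u\geq i\geq\mu$. So $\rho(V)\leq-1$, a contradiction again.\qed

Let $r=\lfloor\frac14(D^2/q)^{1/3}\rfloor$. Then $q^{1/5}\leq r\leq q^{1/3}$, and
\begin{equation}\label{r}
8r^2\leq\sqrt{rq},\qquad 8r\sqrt{rq}\leq D.
\end{equation}
Call a clique $K$ {\em light} if $|K|\geq3q/4$, $e(K,V-K)\leq rq$, and each vertex of $K$ has at most $q/2$ neighbors outside $K$.

\begin{claim}\label{light}
$G$ has no light clique.
\end{claim}
{\bf Proof.}
Let $K$ be a light clique. Since $G\neq K_k$, we have $|K|=q-j$ with $j\geq0$. For $v\in K$, let $A(v)=N(v)-K$.
Fewer than $q/2$ vertices of $K$ have $|A(v)|>2r$, so we can choose a set $K_0\subseteq K$ of $2r$ vertices with $|A(v)|\leq2r$.
Let $Z=\bigcup_{v\in K_0}A(v)$; then $|Z|\leq4r^2$.

For $z\in Z$, let $\nu(z)$ be the number of non-neighbors of $z$ in $K$. Call $z$ {\em loose} if $\nu(z)\geq\sqrt{rq}$.
A loose vertex $z$ has at least $\nu(z)/2\geq|Z|$ non-neighbors $v\in K$ with $|A(v)|\leq2rq/\nu(z)$.
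So we can assign such a non-neighbor $v_z$ to each loose $z$, with all $v_z$ distinct.
Let $E_0$ consist of the pairs $zy$, where $z$ is loose and $y\in A(v_z)$.
A loose vertex with $\nu(z)\geq q/4$ contributes at most $8r$ pairs. Every other loose vertex contributes at most $2\sqrt{rq}$ pairs and has more than $q/2$ neighbors in $K$,
so there are at most $2r$ of these. By (\ref{r}),
$$|E_0|\leq32r^3+4r\sqrt{rq}\leq D.$$
By Claim~\ref{slack} and (\ref{ind}), the graph $G-K+E_0$ has a $q$-coloring.

This coloring does not extend to $K$. By Hall's Theorem, there are a nonempty $T\subseteq K$ and a set $\Gamma$ of colors such that $|T|+|\Gamma|\geq q+1$ and every color in $\Gamma$ appears on $A(v)$ for every $v\in T$.
Then $|\Gamma|\leq q/2$, so $|T|>q/2$, and so $|\Gamma|\leq rq/|T|<2r$. Consequently
$$|K-T|\leq|\Gamma|-j-1<2r,$$
and there is $v\in K_0\cap T$. For each color in $\Gamma$, pick a vertex of this color in $A(v)$.
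If a picked vertex $z$ is loose, then its color does not appear on $A(v_z)$, and so $v_z\in K-T$.
Hence at least $|\Gamma|-|K-T|\geq j+1$ picked vertices are not loose. Add $j+1$ of them to $K$ to get a set $R$ of $k$ vertices.
Since $j+1<2r$, the number of non-adjacent pairs in $R$ is at most $2r\sqrt{rq}+2r^2\leq D$.
So $\rho(R)\leq D-1$. Since $n>k$, this contradicts Claim~\ref{slack}.\qed

\begin{claim}\label{dense}
For some absolute constant $C_2$, the average degree of $G$ exceeds $q+r/C_2$.
\end{claim}
{\bf Proof.}
Let $C_1=2/\varepsilon$, where $\varepsilon$ is from Theorem~\ref{kp}. Let $C_2=2C_1+16$ and $\theta=r/C_2$.
Suppose that $\sum_v(d(v)-q)\leq\theta n$. Since $\theta$ is much larger than $\log^{10}q$, Theorem~\ref{kp} gives $\sum_v(d(v)+1-\omega(v))\leq C_1\theta n$.
Call a vertex {\em high} if its degree exceeds $5q/4$. The degrees of the high vertices sum to at most $5\theta n$.
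Let $\gamma=2(C_1+5)\theta$, and call $v$ {\em good} if $d(v)+1-\omega(v)$ plus the number of high neighbors of $v$ is at most $\gamma$.
At least $n/2$ vertices are good.

For a good $v$, let $K_v$ be obtained from a largest clique containing $v$ by deleting the high vertices. Then $q-\gamma\leq|K_v|\leq q$.
If two such cliques meet, then both lie in the closed neighborhood of a vertex that is not high, so they share at least $2(q-\gamma)-5q/4-1\geq q/2+1$ vertices.
Take a maximal family of pairwise disjoint cliques $K_v$. Every good vertex has at least $q/2$ neighbors in some member of the family.
The degree sum of a member is at most $5q^2/4$, so it serves in this way at most $5q/2$ vertices.
Thus the family has at least $n/(5q)$ members, and some member $K$ satisfies $\sum_{v\in K}(d(v)-q)\leq5\theta q$. Then
$$e(K,V-K)\leq5\theta q+|K|(q+1-|K|)\leq(5\theta+\gamma+1)q\leq rq.$$
Each vertex of $K$ has at most $q/4+\gamma+1\leq q/2$ neighbors outside $K$. So $K$ is light, contrary to Claim~\ref{light}.\qed

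Since $\rho(V)>-1$, we have $2|E(G)|<(q+1)n+mq$. So Claim~\ref{dense} gives $n\leq2C_2mq/r$, and in particular $n\leq q^2$.
Using the definition of $r$ and the identity $mb=\min\{m,b\}\max\{m,b\}$, we get for an absolute constant $C_3$ that
$$35\,n\ln^2n\leq C_3\frac{mq^{4/3}\ln^2q}{\max\{m,b\}^{2/3}}\leq C_3\frac{q^{5/3}\ln^2q}{b}\min\{m,b\}=\frac{C_3}{C_0^2}\,b\min\{m,b\}.$$
Choose $C_0$ so that $C_0^2\geq4C_3$. Then $35\,n\ln^2n\leq c(n-1)-\psi(n-1)$ by (\ref{gap}), and (\ref{weak}) yields $\rho(V)\leq-1$.
This contradiction proves Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{exact}}

Let $h_q(t)$ be the sum of the first $t$ terms of the sequence obtained by repeating the block $q-1,q-1,q-2,\ldots,2,1$ of length $q$.
Then $F^*(k,n)=h_q(n-1)+1$. The following properties are immediate.

\begin{fact}\label{h}
The function $h_q$ is subadditive, $h_q(t+q)=h_q(t)+h_q(q)$, and $h_q(t)=qt-\binom t2-1$ for $1\leq t\leq q$.
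If $s,t\geq1$ and $s+t\leq q$, then $h_q(s)+h_q(t)=h_q(s+t)+st-1$.
If $0\leq y\leq q-1$, then $h_q(t+y)\geq h_q(t)+\binom{y+1}2$.
\end{fact}

We also use the Main Lemma of Kierstead and Rabern, which extends a kernel argument from~\cite{KY}. For $L$-minimal graphs it says the following.

\begin{lemma}[\cite{KR}]\label{kr}
If $H$ is $L$-minimal and $J$ is an independent set in $H$, then
$$\sum_{v\in V(H)}|L(v)|-|E(H)|\leq|E(H-J)|+|V(H)|-1.$$
\end{lemma}

Let $G$ be a counterexample to Theorem~\ref{exact} with the smallest $k$ and, subject to this, the smallest $n$.
Write $V=V(G)$, $h=h_q$ and $h'=h_{q-1}$. By Theorems~\ref{old} and~\ref{ky}, we have $q\geq4$ and $n=2q+p+1$ with $2\leq p\leq q-1$. By Fact~\ref{h},
\begin{equation}\label{ce}
|E(G)|\leq h(n-1)=q^2+q+qp-\binom p2-3=h'(n-4)+3q.
\end{equation}

\begin{claim}\label{touch}
Let $\emptyset\neq S\subsetneq V$.\\
(i) If $|V-S|\geq q+1$, then $\bar e(S)\geq h(|S|)+1$.\\
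(ii) If $J\subseteq S$ is independent, then $\bar e(S)\geq(q-1)|S|-e(S-J)+1$. If equality holds, then there is no $q$-coloring of $G-S$ in which a vertex of $S$ has two neighbors of the same color.
\end{claim}
{\bf Proof.}
We use induction on $|S|$. Let $\phi$ be any $q$-coloring of $G-S$.

(i) Let $W$ be a $k$-critical subgraph of $Y(G,V-S,\phi)$, $S_1=V(W)-X$ and $y=|V(W)\cap X|-1$. By the minimality of $G$ and Fact~\ref{h},
$$e(S_1)+e(S_1,V-S)\geq h(|S_1|+y)+1-\binom{y+1}2\geq h(|S_1|)+1.$$
Add $\bar e(S-S_1)\geq h(|S-S_1|)$ and use subadditivity.

(ii) Let $L$ be the lists of colors available on $S$, and choose $S_1\subseteq S$ so that $G[S_1]$ is $L$-minimal. By Lemma~\ref{kr},
$$e(S_1)+e(S_1,V-S)\geq e(S_1)+\sum_{v\in S_1}(q-|L(v)|)\geq(q-1)|S_1|-e(S_1-J)+1.$$
If $S_1\neq S$, then adding the bound for $S-S_1$ gives strict inequality in (ii). If $S_1=S$, then a repeated color makes the first inequality above strict.\qed

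\begin{claim}\label{key}
Let $I$ be an independent set of size $3$, and let $R\subseteq V-I$ be a minimal set such that $G[R]$ is not $(q-1)$-colorable. Then $G[R]=K_q$.
\end{claim}
{\bf Proof.}
Suppose not. The graph $G[R]$ has a spanning $q$-critical subgraph, so $q+2\leq|R|\leq3q-3$. By the minimality of $k$, $e(R)\geq h'(|R|-1)+1$.
Let $S=V-R$, $Q=S-I$ and $t=|Q|$. Then $|R|=2q+p-2-t$.

CASE 1: $t\geq q$. Let $a=|R|-q\geq2$ and $s=t-q+1\geq1$, so that $a+s=p-1$. By Claim~\ref{touch}(i) and Fact~\ref{h},
$$|E(G)|\geq h'(q-1+a)+h(q+s+2)+2=h(n-1)+(a-1)s,$$
contrary to (\ref{ce}).

CASE 2: $t\leq q-1$. By (\ref{ce}) and the subadditivity of $h'$,
\begin{equation}\label{up}
\bar e(S)\leq3q+h'(t)-1.
\end{equation}
Since $\bar e(I)\geq3q$, we have $t\geq1$. If $Q_1\subseteq Q$, $I_1\subseteq I$ and $|I_1|\geq2$, then
\begin{equation}\label{low}
\bar e(Q_1\cup I_1)\geq q|I_1|+h'(|Q_1|)-(|I_1|-2).
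\end{equation}
This follows from $\delta(G)\geq q$ when $Q_1=\emptyset$, and from Claim~\ref{touch}(ii) otherwise.
So (\ref{up}) is an equality, $Q$ is a clique, and Claim~\ref{touch}(ii) is tight for $S$ and $J=I$.
Any two non-adjacent vertices of $R$ can be given color $q$, with the rest of $R$ colored by $1,\ldots,q-1$.
Hence $N(u)\cap R$ is a clique for each $u\in I$. The set $R$ is not a union of two cliques, since then $G[R]$ would be perfect and would contain $K_q$.
Therefore for each $u\in I$ there is $v\in R$ with no neighbors in $I-u$. We show that for every such pair $u,v$,
\begin{equation}\label{priv}
\mbox{$uv\in E(G)$, $Q+u$ is a clique, and $|N(z)\cap(R-v)|\geq q-1-t$ for all $z\in Q$.}
\end{equation}

Color $R-v$ with $1,\ldots,q-1$. Give color $q$ to $v$ and to $I-u$, and also to $u$ if $uv\notin E(G)$.
For each uncolored vertex, let its list $L$ consist of the available colors in $\{1,\ldots,q-1\}$.
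Choose a set $P\subseteq Q+u$ of uncolored vertices so that $G[P]$ is $L$-minimal. Let $s=|P\cap Q|$, $e_1=e(P)+e(P,R)$ and $w=\sum_{z\in P}|L(z)|-e(P)$.
Then $\bar e(S)=e_1+\bar e(S-P)$ and $w\leq e(P)$.

If $u\notin P$, then $e_1\geq(q-1)s-w\geq h'(s)+1$. Together with (\ref{low}) for $S-P$, this contradicts (\ref{up}).
So $u\in P$, and $uv\in E(G)$. The edge $uv$ does not shorten any list. Using this on the left, and (\ref{up}) and (\ref{low}) on the right, we get
\begin{equation}\label{e1}
q+(q-1)s-w\leq e_1\leq q+h'(t)-h'(t-s)-1\leq q+h'(s)-1.
\end{equation}
This fails for $s=0$, so $s\geq1$ and $w\geq\binom s2+2$. If $u$ had a non-neighbor $z$ in $P\cap Q$, then Lemma~\ref{kr} with $J=\{u,z\}$ would give $w\leq\binom{s-1}2+s=\binom s2+1$.
So $P$ is a clique, and the left side of (\ref{e1}) is at least $q+h'(s)+1-s$. If $s<t$, then by Fact~\ref{h} and (\ref{e1}), $e_1\leq q+h'(s)-s(t-s)$, a contradiction.
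Thus $P=Q+u$, and $|L(z)|\leq t$ for all $z\in Q$. This proves (\ref{priv}).

By (\ref{priv}), all edges between $Q$ and $I$ are present, and every vertex of $R$ has a neighbor in $I$. Equality in (\ref{up}) now reads
$$e(I,R)+e(Q,R)=3(q-t)+t(q-t)-2.$$
Since $e(I,R)\geq3(q-t)$, some $z\in Q$ has at most $q-1-t$ neighbors in $R$. By (\ref{priv}), it has exactly this many, and each of them has at least two neighbors in $I$. Hence
$$e(I,R)\geq|R|+q-1-t=3q+p-3-2t.$$
On the other hand, $e(Q,R)\geq t(q-1-t)$ by (\ref{priv}), so $e(I,R)\leq3q-2-2t$. This gives $p\leq1$, a contradiction.\qed

If $J$ is independent, then $G-J$ is not $(q-1)$-colorable. So by Claim~\ref{key},
\begin{equation}\label{Kq}
\mbox{$G-J$ contains a $q$-clique for every independent set $J$ with $|J|\geq3$.}
\end{equation}

\begin{claim}\label{cover}
Every edge of $G$ lies in a $q$-clique.
\end{claim}
{\bf Proof.}
Suppose first that $G$ has an independent set $J$ of size $p+2$. Take a $q$-clique $R$ in $G-J$ and apply Claim~\ref{touch}(ii) to $S=V-R$. Since $|S-J|=q-1$, we get
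$$|E(G)|\geq\binom q2+(q-1)(q+p+1)-\binom{q-1}2+1=h(n-1)+\binom p2-p+2,$$
contrary to (\ref{ce}). So every independent set has at most $p+1$ vertices.

Let $xy\in E(G)$, and take a $q$-coloring of $G-xy$. The vertices $x$ and $y$ lie in the same class, which has at most $p+2$ vertices.
The other $q-1$ classes contain at least $2q-1$ vertices, so one of them, say $J$, has at least $3$.
The $q$-clique given by (\ref{Kq}) contains the edge $xy$, since $G-J-xy$ is $(q-1)$-colorable.\qed

\begin{claim}\label{apart}
If $Q_1$ and $Q_2$ are distinct $q$-cliques in $G$, then $|Q_2-Q_1|\geq p$.
\end{claim}
{\bf Proof.}
Suppose $s=|Q_2-Q_1|\leq p-1$. Claim~\ref{touch}(i) for $V-Q_1-Q_2$ gives
$$|E(G)|\geq\binom q2+(q-1)s-\binom s2+h(q+p+1-s)+1=h(n-1)+1+(s-1)(p-s-1),$$
contrary to (\ref{ce}).\qed

Since $\delta(G)\geq q$, Claim~\ref{cover} implies that each vertex lies in at least two $q$-cliques. So $\delta(G)\geq q-1+p$ by Claim~\ref{apart}. By (\ref{ce}),
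$$0\leq\sum_{v\in V}\big(d(v)-(q-1+p)\big)\leq2h(n-1)-(q-1+p)n=q(3-p)-2p^2+p-5.$$
Thus $p=2$, and the right side equals $q-11$. In particular, all degrees are at most $2q-10$.
It follows that $|Q_2-Q_1|\leq q-9$ for any two intersecting $q$-cliques $Q_1$ and $Q_2$.

Since $G$ is connected, by Claim~\ref{cover} we can cover $V$ by a sequence of $q$-cliques, each of which after the first meets an earlier one.
Each clique after the first adds some number $s\leq q-9$ of new vertices and at least $(q-1)s-\binom s2\geq s(q+8)/2$ new edges. Since $n-q=q+3$,
$$|E(G)|\geq\binom q2+\frac{(q+3)(q+8)}2=q^2+5q+12>q^2+3q-4=h(n-1).$$
This contradicts (\ref{ce}) and proves Theorem~\ref{exact}.\qed

\end{document}
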